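\documentclass[reqno]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{conj}{Conjecture}[section]
\theoremstyle{remark}
\newtheorem{claim}{Claim}
\numberwithin{equation}{section}

\begin{document}
\title[Large bipartite matchings have a rainbow matching]{Large bipartite matchings have a rainbow matching: a pigeonhole proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Write $g(n)$ for the smallest $m$ such that any $n$ matchings with at least $m$ edges each, in a bipartite graph, admit a full rainbow matching. Kotlar and Ziv \cite{KZ} showed that $g(n)\le\lfloor\frac53n\rfloor$. We prove this for all $n$ with one count and one exchange of two edges for three. A second short argument gives $g(n)\le\lfloor\frac32n\rfloor$.
\end{abstract}
\maketitle
\setlength{\parskip}{0.075in}

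\section{Introduction}
Let $F_1,\ldots,F_n$ be matchings in a bipartite graph. An edge shared by several of them is regarded as several parallel edges, one in each. A \emph{rainbow matching} is a matching formed by taking at most one edge from each $F_i$, and it is \emph{full} if it has $n$ edges. Let $g(n)$ be the smallest $m$ for which $|F_1|,\ldots,|F_n|\ge m$ forces a full rainbow matching. Choosing edges greedily gives $g(n)\le 2n-1$. The conjectures of Ryser, Brualdi and Stein on transversals of Latin squares led Aharoni and Berger \cite{AB} (see also \cite{ACH}) to expect much more:

\begin{conj}
If $n>1$, then $g(n)=n+1$.
\end{conj}

Aharoni, Charbit and Howard \cite{ACH} lowered the greedy bound to $\frac74n$. The next step, due to Kotlar and Ziv \cite{KZ}, is the subject of this note:

\begin{thm}\label{thm:KZ}
For every $n\ge1$ we have $g(n)\le\lfloor\frac53n\rfloor$.
\end{thm}

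Their proof grows a chain of exchanges until it closes into a cycle or reaches length about $n/3$, and treats the two outcomes separately. Clemens and Ehrenm\"uller \cite{CE} obtained $g(n)\le\frac32n+o(n)$ by an iterative construction. Aharoni, Kotlar and Ziv \cite{AKZ} refined the chain argument, at the cost of further cases, to get:

\begin{thm}\label{thm:AKZ}
For every $n\ge1$ we have $g(n)\le\lceil\frac32n\rceil+1$.
\end{thm}

Pokrovskiy \cite{Pok2} proved that $g(n)=n+o(n)$. Munh\'a Correia, Pokrovskiy and Sudakov \cite{MPS} found a short proof of $g(n)\le n+O(n^{3/4})$. It combines random sampling and a concentration inequality with an extension of Woolbright's theorem \cite{Wool}, and it yields Theorem~\ref{thm:KZ} only for large $n$.

In Section~\ref{sec:main} we prove Theorem~\ref{thm:KZ} from scratch, by showing that two sets of pairs are too large to be disjoint. There is no chain, no case analysis and no separate check of small $n$ beyond $n=1$. The initial setup is that of \cite{KZ}, and the closest earlier argument is in \cite{CE}. Our final exchange is the shortest of those used in Claim~2.2 of the arXiv version of that paper, where it also follows a pigeonhole step. Although this is not stated there, the first round of that construction already leads to the constant $\frac53$. We isolate this exchange and locate it by a symmetric count that gives the exact bound for every $n$.

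Section~\ref{sec:more} is not needed for Theorem~\ref{thm:KZ}. There we carry the idea further and replace the bound of Theorem~\ref{thm:AKZ} by $\lfloor\frac32n\rfloor$.

\section{A full rainbow matching}\label{sec:main}
Denote the sides of the graph by $U$ and $W$. Edges are written with their end in $U$ first. A rainbow matching \emph{omits} $F_i$ if it has $n-1$ edges, none of them from $F_i$.

\begin{prop}\label{prop}
Suppose that matchings $F_1,\ldots,F_n$ of size at least $n-1+k$ have no full rainbow matching, and that $Q$ omits $F_i$. Then at least $k$ edges of $F_i$ meet $Q$ in $U$ but not in $W$, and at least $k$ meet $Q$ in $W$ but not in $U$.
\end{prop}

\begin{proof}
On either side $Q$ covers $n-1$ vertices, so at least $k$ edges of $F_i$ avoid $Q$ on that side. Each of them meets $Q$ on the other side, or it could be added to $Q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:KZ}]
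We use induction on $n$, the case $n=1$ being trivial. Suppose that matchings $F_1,\ldots,F_n$ of size at least $\lfloor5n/3\rfloor$ have no full rainbow matching. Put $k=\lceil2n/3\rceil$. Then $n-1+k\le\lfloor5n/3\rfloor$, so Proposition~\ref{prop} applies.

By induction there is a matching $R=\{u_1w_1,\ldots,u_{n-1}w_{n-1}\}$ with $u_iw_i\in F_i$. By the proposition, after renumbering, $F_n$ has edges $u_1y_1,\ldots,u_ky_k$ with no $y_i$ covered by $R$. For $i\le k$, the rainbow matching
\[
R_i=(R\setminus\{u_iw_i\})\cup\{u_iy_i\}
\]
omits $F_i$ and covers the same vertices of $U$ as $R$. Call an ordered pair $(i,j)$ of distinct elements of $\{1,\ldots,k\}$
\begin{itemize}
\item \emph{red} if $F_i$ has an edge $u_jy$ with $y$ not covered by $R_i$;
\item \emph{blue} if $F_j$ has an edge $xw_i$ with $x$ not covered by $R_j$.
\end{itemize}

Fix $i\le k$ and consider the $n-1$ vertices of $R_i$ in $U$. By the proposition, $F_i$ matches at least $k$ of them to vertices outside $R_i$. Also, $k-1$ of them have the form $u_j$ with $j\le k$ and $j\ne i$. Hence the number of $j$ for which $(i,j)$ is red is at least
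\[
k+(k-1)-(n-1)=2k-n\ge k/2.
\]
For fixed $j\le k$, the same count among the vertices of $R_j$ in $W$ shows that $(i,j)$ is blue for at least $k/2$ values of $i$. Thus at least $k^2/2$ pairs are red and at least $k^2/2$ are blue. There are fewer than $k^2$ pairs, so some pair $(i,j)$ is both.

Let $u_jy\in F_i$ and $xw_i\in F_j$ be the corresponding edges. None of $x,y,w_i$ is covered by $R_i$, and $y\ne w_i$ because the matching $F_i$ contains both $u_jy$ and $u_iw_i$. Therefore
\[
(R_i\setminus\{u_jw_j\})\cup\{u_jy,\,xw_i\}
\]
is a full rainbow matching, a contradiction.
\end{proof}

\section{Matchings of size $\lfloor 3n/2\rfloor$}\label{sec:more}
The count above involved only matchings one step away from $R$. Allowing more steps gives a better constant. Sequences of such steps appear in \cite{KZ,CE}, and Pokrovskiy \cite{Pok1} studies them through an auxiliary directed graph.

\begin{thm}
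For every $n\ge1$ we have $g(n)\le\lfloor\frac32n\rfloor$.
\end{thm}

\begin{proof}
Take a counterexample $F_1,\ldots,F_n$ with $n$ least, so that $n\ge2$. Proposition~\ref{prop} applies with $k=\lfloor n/2\rfloor+1$, and again there is a matching $R=\{u_1w_1,\ldots,u_{n-1}w_{n-1}\}$ with $u_iw_i\in F_i$.

If $Q$ omits $F_i$, a \emph{switch} on $Q$ inserts an edge of $F_i$ that meets $Q$ in $U$ but not in $W$, and deletes the edge of $Q$ that it meets. The result covers the same vertices of $U$ and omits some $F_j$ with $j\ne i$. By the proposition there are at least $k$ switches on $Q$. They delete different edges, so they give different values of $j$.

We grow a tree $T$ on a subset of $\{1,\ldots,n\}$, together with a rainbow matching $R_i$ omitting $F_i$ for each $i\in T$. Start with the root $n$ and $R_n=R$, and process the vertices one at a time, each exactly once. To process $i$, consider every switch on $R_i$. If its result omits $F_j$ and $j$ is not yet in $T$, make $j$ a child of $i$ and call the result $R_j$. By construction,
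\begin{equation}\label{eq:path}
u_lw_l\in R_j\quad\text{whenever $l$ is not on the path from $n$ to $j$ in $T$.}
\end{equation}

Let the final tree have $t$ vertices. For $i\in T$, draw an arc $i\to j$ if some switch on $R_i$ gives a matching omitting $F_j$, and call that matching $R_{ij}$. There are at least $kt$ arcs, all with both ends in $T$. At most $2(t-1)$ of them join neighbours in $T$, so more than $(k-2)t$ do not. Hence there are a vertex $j$ and a set $I$ of $k-1$ vertices, none a neighbour of $j$ in $T$, such that $i\to j$ for all $i\in I$.

\begin{claim}\label{claim}
If $i\in I$, then $i\ne n$, and $w_i$ is covered by $R_j$ but not by $R_{ij}$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{claim}]
\renewcommand{\qedsymbol}{}
Just after $i$ is processed, $j$ is in $T$ and the only descendants of $i$ are its children. Since $j$ is neither $i$ nor a child of $i$, the path from $n$ to $j$ avoids $i$. So $i\ne n$, and $R_j$ covers $w_i$ by \eqref{eq:path}.

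Let $p$ be the parent of $i$. By \eqref{eq:path} we have $u_iw_i\in R_p$, so $R_i$ arose by replacing $u_iw_i$ with an edge of $F_p$ at $u_i$, leaving $w_i$ uncovered. A switch on $R_i$ can cover $w_i$ only by putting $u_iw_i$ back, and its result then omits $F_p$. As $j\ne p$, the matching $R_{ij}$ does not cover $w_i$.
\end{proof}

By Proposition~\ref{prop}, at least $k$ edges of $F_j$ meet $R_j$ in $W$ but not in $U$. None of them contains a vertex $w_i$ with $i\in I$. Indeed, $R_{ij}$ covers the same vertices of $U$ as $R_j$ and does not cover $w_i$, so such an edge would complete $R_{ij}$ to a full rainbow matching. Together with Claim~\ref{claim}, this shows that $R_j$ covers at least $k+|I|=2k-1\ge n$ vertices of $W$. But $R_j$ has only $n-1$ edges.
\end{proof}

\begin{thebibliography}{9}
\bibitem{AB} R. Aharoni and E. Berger, \emph{Rainbow matchings in $r$-partite $r$-graphs}, Electron. J. Combin. \textbf{16}(1) (2009), R119.

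\bibitem{ACH} R. Aharoni, P. Charbit and D. Howard, \emph{On a generalization of the Ryser--Brualdi--Stein conjecture}, J. Graph Theory \textbf{78} (2015), 143--156.

\bibitem{AKZ} R. Aharoni, D. Kotlar and R. Ziv, \emph{Representation of large matchings in bipartite graphs}, SIAM J. Discrete Math. \textbf{31} (2017); arXiv:1601.00943.

\bibitem{CE} D. Clemens and J. Ehrenm\"uller, \emph{An improved bound on the sizes of matchings guaranteeing a rainbow matching}, Electron. J. Combin. \textbf{23}(2) (2016), P2.11; arXiv:1503.00438.

\bibitem{KZ} D. Kotlar and R. Ziv, \emph{Large matchings in bipartite graphs have a rainbow matching}, European J. Combin. \textbf{38} (2014), 97--101; arXiv:1305.1466.

\bibitem{MPS} D. Munh\'a Correia, A. Pokrovskiy and B. Sudakov, \emph{Short proofs of rainbow matching results}, arXiv:2108.07734.

\bibitem{Pok1} A. Pokrovskiy, \emph{Rainbow matchings and rainbow connectedness}, arXiv:1504.05373.

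\bibitem{Pok2} A. Pokrovskiy, \emph{An approximate version of a conjecture of Aharoni and Berger}, Adv. Math. \textbf{333} (2018), 1197--1241.

\bibitem{Wool} D. E. Woolbright, \emph{An $n\times n$ Latin square has a transversal with at least $n-\sqrt n$ distinct symbols}, J. Combin. Theory Ser. A \textbf{24} (1978), 235--237.
\end{thebibliography}

\end{document}
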